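\documentclass[10pt,a4paper,twoside,notitlepage]{article}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\n}{\noindent}
\newcommand{\vatt}{\mathbb{E}}
\newcommand{\Div}{\mathrm{div}}
\newcommand{\Tr}{\mathrm{tr}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Id}{\mathrm{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Symp}{\mathrm{Sym}_d^+}
\newcommand{\step}[1]{\smallskip\noindent{\bf Step~#1.}}

\begin{document}

\title{Linear and Nonlinear Equilibria of Linear-Quadratic\\
$N$-person Games with Ergodic Cost}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study all the stationary feedback Nash equilibria of linear-quadratic
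stochastic differential games with long-time-average cost, with no restriction
on the growth or the symmetry of the feedbacks. For $N$ identical players acting
on a common state in $\R^d$, the symmetric linear equilibrium is the unique
equilibrium of least total cost. It belongs to a continuum of smooth nonlinear
equilibria whenever the system becomes unstable if one player withdraws. For
symmetric systems we prove a Liouville theorem for the ergodic Nash system in
every dimension, with a sharp constant: if the drift and the normalized cost
commute and have eigenvalues $a_j$, $q_j$, the equilibrium is unique when
$a_j<\sqrt{(2N-3)q_j}$ for all $j$, and nonlinear equilibria exist when one
inequality is reversed. In dimension one, for arbitrary players with generic
weights, all equilibria are linear if and only if the coupled Riccati equations
have exactly one stabilizing solution. Nonlinear equilibria occur also, for
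every $N$, in the games with private states of Bardi and Priuli when the players
observe each other.
\end{abstract}

\section{Introduction}\label{sec:int}

We consider $N\geq2$ players who control the stochastic differential equation
\begin{equation}\label{eq:sde}
dX_t=\Big(AX_t-\sum_{i=1}^N\alpha^i(X_t)\Big)dt+\sigma\,dW_t\,,\qquad X_0=x\in\R^d\,.
\end{equation}
Here $A$ and $\sigma$ are $d\times d$ matrices, $\sigma$ is invertible, and $W$
is a standard Brownian motion. The $i$--th player chooses the feedback
$\alpha^i:\R^d\to\R^d$ and pays
\begin{equation}\label{eq:cost}
J^i:=\lim_{T\to\infty}\frac1T\int_0^T\Big(\frac12(\alpha^i)^TR^i\alpha^i+F^i\Big)(X_t)\,dt\,,
\qquad F^i(x):=\frac12x^TQ^ix\,,
\end{equation}
where $R^i$ and $Q^i$ are symmetric and positive definite. The feedbacks are only
required to be locally bounded and to make the process ergodic. We address two
questions:

\n 1. under which conditions on the data is every Nash equilibrium linear, and
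therefore given by algebraic Riccati equations?

\n 2. when these conditions fail, how many other equilibria are there, and can
they be cheaper than the linear ones?

Bardi and Priuli \cite{BP} computed the quadratic-Gaussian equilibria of ergodic
games in which each player has a private state and does not observe the others.
They also asked whether the limiting Mean-Field Game has solutions of another
form, and excluded them under monotonicity and growth conditions. When the whole
state is observed, equilibria are described instead by the ergodic Nash system of
Bensoussan and Frehse \cite{BF}, whose equations are coupled through the
gradients. The first question asks for a Liouville theorem for this system in the
whole space.

There are reasons to expect that noise always forces linearity. This is true for
a single player. In finite-horizon games noise removes the nonuniqueness due to
the information pattern, as shown by Ba\c{s}ar \cite{Basar}. Moreover, the
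well-known nonlinear equilibria of Tsutsui and Mino \cite{TM}, which can improve
on the linear one \cite{DL}, belong to deterministic discounted games. We show
that the expectation is correct below an explicit threshold and false above it.

Most of the paper concerns identical players, $R^i=R$ and $Q^i=Q$. Then there is
a symmetric linear equilibrium $\alpha^i(x)=R^{-1}Px$, and every other
equilibrium has a strictly larger total cost (Theorem~\ref{thm:best}). Whether it
is isolated depends on
$$
A_*:=A-(N-1)R^{-1}P\,,
$$
the closed-loop matrix obtained when one player stops acting. If $A_*$ is stable,
no other equilibrium is close to the linear one at infinity. If $A_*$ has an
eigenvalue with positive real part, there is a continuum of smooth nonlinear
equilibria at bounded distance from it, and with two such eigenvalues the family
is infinite-dimensional (Theorem~\ref{thm:local}).

Our main result, Theorem~\ref{thm:main}, is global. Let $A$ be symmetric,
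$R=r\Id$, and $\sigma$ a multiple of the identity. If $A\leq0$, or if
$$
A^2<(2N-3)\,Q/r\,,
$$
then the Nash system has exactly one solution bounded from below, and the game
has exactly one equilibrium. The constant $2N-3$ is sharp for all $N$ and $d$. In
dimension one we also treat different players: for generic data, nonlinear
equilibria exist exactly when there are at least two linear ones
(Theorem~\ref{thm:scalar}). Finally, the Nash system with private states written
in \cite[Section 2.4]{BP} can have a continuum of non-quadratic solutions, for
any $N$, even with stable drift, nonnegative costs, and nearly identical players
(Theorem~\ref{thm:private}).

The proofs for identical players start from the remark that a difference of value
functions satisfies a \emph{linear} elliptic equation. If the associated
diffusion escapes exponentially fast, it has nonconstant bounded harmonic
functions, and each of them generates equilibria. Uniqueness is harder, because
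the drift of this diffusion depends on the unknown solution, about which no
growth information is available. We find a weighted sum of the value functions
that is a supersolution of a single Hamilton-Jacobi equation, and this forces the
diffusion to be confined. In dimension one we use instead a monotonicity formula.

Linear equilibria are treated in the books \cite{BO,Engw}; for their multiplicity
in scalar games see also \cite{Engw16,BZ}. For a single ergodic Bellman equation,
uniqueness without growth conditions is studied in \cite{Ich,BM}. Bressan and
Priuli \cite{BrP} analyse the deterministic discounted Nash system on the line,
and Wirl \cite{Wirl} discusses nonlinear strategies in a scalar stochastic model.
Cardaliaguet and Rainer \cite{CR} construct many equilibria of ergodic games by
strategies that depend on the past, whereas ours are smooth functions of the
current state. Tangpi and Zhang \cite{TZ} prove uniqueness results for open-loop
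ergodic equilibria, in which the players do not react to a deviation. Redaelli
\cite{Red} obtains, for large $N$, a quadratic solution of the ergodic Nash system
with private states. It is unique in a class of quadratic solutions, and he notes
the lack of uniqueness results for the ergodic Nash system itself. We borrow
Yau's argument for the $L^2$ Liouville property \cite{Yau} and Kalman's
return-difference identity \cite{Kal}. The link between unstable eigenvalues and
bounded harmonic functions of Ornstein-Uhlenbeck operators is due to Priola and
Zabczyk \cite{PZ}.

We do not obtain global uniqueness in dimension $d>1$ for non-symmetric drifts or
for different players, nor for general games with private states. The borderline
cases in Theorems~\ref{thm:local} and~\ref{thm:main} are also left aside.

Section~\ref{sec:prelim} relates equilibria to the Nash system and gives a lower
bound for supersolutions. Section~\ref{sec:id} deals with identical players and
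general matrices, Section~\ref{sec:sym} with the Liouville theorem and its
sharpness, and Section~\ref{sec:scalar} with dimension one. The examples of
Section~\ref{sec:ex} concern private states, consensus, and large populations.

\section{Preliminaries}\label{sec:prelim}

We write $\Symp$ for the symmetric positive definite matrices, $|p|_M^2:=p^TMp$,
and $\nu:=\sigma\sigma^T/2$. A matrix is \emph{stable} if all its eigenvalues have
negative real part. The letter $C$ denotes constants that may change from line to
line. For $M,Q\in\Symp$ the Riccati equation
\begin{equation}\label{eq:are}
YMY-A^TY-YA=Q
\end{equation}
has a unique solution $Y\in\Symp$, and $A-MY$ is stable \cite{LR}.

\subsection{Admissible strategies}

For a locally bounded Borel vector field $b$ let
$\cL_b:=\Tr(\nu\D^2)+b\cdot\nabla$. We call $b$ \emph{ergodic} if the diffusion
generated by $\cL_b$ does not explode and has an invariant probability measure
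$m$. Then $m$ is unique and has a positive density. We use two standard facts,
see \cite[Chapters 3, 4]{Khas} and \cite[Chapter 2]{ABG}.
\begin{description}
\item{\bf (F1)} Let $B\Subset B'$ be concentric balls, $\tau$ the hitting time of
$\overline B$, and $\theta$ the first hitting time of $\partial B$ after leaving
$B'$. Then $b$ is ergodic if and only if $\vatt_x\tau<\infty$ for all $x$; so
ergodicity is not affected by changing $b$ on a bounded set. In this case the
chain $X_0\mapsto X_\theta$ on $\partial B$ satisfies Doeblin's condition, and its
invariant law $\pi$ gives
$\int f\,dm=\vatt_\pi\int_0^\theta f(X_t)\,dt\,/\,\vatt_\pi\theta$ for all $f\geq0$.
\item{\bf (F2)} If $g\in C^2$, $f\geq0$, both tend to $+\infty$ at infinity, and
$\cL_bg\leq c-f$, then $b$ is ergodic and $\int f\,dm\leq c$. If $b$ is ergodic,
every positive $g\in C^2$ with $\cL_bg\leq0$ is constant.
\end{description}

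\begin{defn}\label{def:nash}
A vector $(\alpha^1,\dots,\alpha^N)$ of locally bounded Borel feedbacks is
\emph{admissible} if $b(x):=Ax-\sum_j\alpha^j(x)$ is ergodic. Then the limit
\eqref{eq:cost} is almost surely $J^i=\int(\frac12|\alpha^i|_{R^i}^2+F^i)\,dm$. The
vector is an \emph{equilibrium} if all the $J^i$ are finite and no player can
lower his cost by an admissible change of his own feedback. Feedbacks that agree
almost everywhere are identified. An equilibrium is \emph{nonlinear} if some
$\alpha^i$ is not affine.
\end{defn}

\begin{lem}\label{lem:int}
Let $b$ be ergodic with $\int(|x|^2+|b|^2)\,dm<\infty$. If $v\in C^2$,
$|\nabla v|\leq C(1+|x|)$, and $\cL_bv\in L^1(m)$, then $\int\cL_bv\,dm=0$.
\end{lem}

\n{\it Proof.} Let $\chi_L=\chi(\cdot/L)$, with $\chi\in C_c^\infty$ equal to $1$
on the unit ball. Then $\int\cL_b(\chi_Lv)\,dm=0$. The function
$\cL_b(\chi_Lv)-\chi_L\cL_bv$ vanishes for $|x|<L$ and is bounded by
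$C(1+|x|)(1+|b|)$, uniformly in $L\geq1$. Let $L\to\infty$.~~$\diamond$

\subsection{The Nash system associated to the game}

The ergodic Nash system, in the unknowns $v^i\in C^2(\R^d)$ and $\lambda^i\in\R$, is
\begin{equation}\label{eq:nash}
\left\{\begin{array}{l}
-\Tr(\nu\D^2v^i)-b\cdot\nabla v^i-\frac12|\nabla v^i|^2_{(R^i)^{-1}}+\lambda^i=F^i\,,
\qquad i=1,\dots,N,\\[1mm]
b(x)=Ax-\sum_j(R^j)^{-1}\nabla v^j(x)\,.
\end{array}\right.
\end{equation}
Its solutions are smooth, and we regard each $v^i$ as defined up to a constant.

\begin{prop}\label{prop:nash}
{\it (i)} Every equilibrium has the form $\alpha^i=(R^i)^{-1}\nabla v^i$,
$J^i=\lambda^i$, for a solution of \eqref{eq:nash} with all $v^i$ bounded from
below.

\n{\it (ii)} Let a solution of \eqref{eq:nash} satisfy, for some $Z\in\Symp$,
\begin{equation}\label{eq:diss}
|\nabla v^i(x)|\leq C(1+|x|)\,,\qquad b(x)\cdot Zx\leq C-|x|^2\,.
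\end{equation}
Then $\alpha^i=(R^i)^{-1}\nabla v^i$ is an equilibrium with $J^i=\lambda^i$.
Moreover, if player $i$ uses instead any adapted control $\beta$ with
$\vatt\int_0^T|\beta_t|^2dt<\infty$ for all $T$, his expected cost $I(T)$ on
$[0,T]$ satisfies $\liminf I(T)/T\geq\lambda^i$.
\end{prop}

\n{\it Proof.} {\it (i)} Fix $i$, and set $\ell=\frac12|\alpha^i|_{R^i}^2+F^i$ and
$\lambda=J^i$. By (F1) and Harnack's inequality, $\vatt_x\int_0^\tau(1+\ell)\,dt$ is
finite and locally bounded, and $\vatt_x\int_0^\theta(\ell-\lambda)\,dt$ is bounded
on $\partial B$ with zero mean for $\pi$. By Doeblin's condition there is a bounded
$\varphi$ on $\partial B$ such that
$\varphi(x)=\vatt_x[\int_0^\theta(\ell-\lambda)\,dt+\varphi(X_\theta)]$. Outside $B$
define
$$
v(x):=\vatt_x\Big[\int_0^\tau(\ell-\lambda)(X_t)\,dt+\varphi(X_\tau)\Big]\,.
$$
The solution of $\cL_bw=\lambda-\ell$ in $B'$ with $w=v$ on $\partial B'$ equals
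$\varphi$ on $\partial B$, so it agrees with $v$ on $B'\setminus B$. Thus $v$
extends to a solution of $\cL_bv=\lambda-\ell$ in $W^{2,p}_{loc}(\R^d)$ for all
$p<\infty$. If $\tau_1$ is the hitting time of a larger ball $B_1$, the strong
Markov property gives
\begin{equation}\label{eq:repr}
v(x)=\vatt_x\Big[\int_0^{\tau_1}(\ell-\lambda)(X_t)\,dt+v(X_{\tau_1})\Big]\,,
\qquad x\notin B_1\,.
\end{equation}
Taking $B_1$ so large that $\ell\geq\lambda$ outside it, we see that $v$ is bounded
from below.

Let now player $i$ use $\beta=(R^i)^{-1}\nabla v$ in $B_1$ and $\beta=\alpha^i$
elsewhere. This change is admissible, and we mark the new objects by a prime. We
have $\cL_{b'}v+\ell'-\lambda=-\frac12|\beta-\alpha^i|^2_{R^i}$. Consider a cycle as
in (F1) with inner ball $B_1$, started from its invariant law. We use It\^o's
formula until the exit from the outer ball, and \eqref{eq:repr} afterwards. This
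gives
$$
(J^i)'=\lambda-\frac12\int|\beta-\alpha^i|_{R^i}^2\,dm'\,.
$$
Hence $\alpha^i=(R^i)^{-1}\nabla v$ a.e. in $B_1$, and so in $\R^d$. The functions
obtained for $i=1,\dots,N$ solve \eqref{eq:nash}, and they are smooth by elliptic
regularity.

{\it (ii)} By (F2), $b$ is ergodic and the costs are finite. For any control
$\beta$ of player $i$,
\begin{equation}\label{eq:square}
\cL_{b+\alpha^i-\beta}\,v^i+\frac12|\beta|^2_{R^i}+F^i
=\lambda^i+\frac12|\beta-\alpha^i|^2_{R^i}\,.
\end{equation}
For an admissible feedback $\beta$ with finite cost, we integrate by
Lemma~\ref{lem:int} and get the first claim. For an adapted control, It\^o's
formula gives $I(T)+\vatt v^i(X_T)\geq\lambda^iT+v^i(x)$. Since $v^i\leq K(1+F^i)$
for some $K>0$, we get $I+KI'\geq\lambda^iT-C$ for a.e. $T$. Multiplying by
$e^{T/K}$ and integrating yields $I(T)\geq\lambda^iT-C$.~~$\diamond$

\subsection{A lower bound for supersolutions}

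\begin{lem}\label{lem:lower}
Let $M,Q,Y\in\Symp$ satisfy \eqref{eq:are}. If $g\in C^2(\R^d)$ is bounded from
below and
$$
-\Tr(\nu\D^2g)-Ax\cdot\nabla g+\frac12|\nabla g|_M^2\geq\frac12|x|_Q^2-C\,,
$$
then $g(x)\geq\frac\vartheta2|x|_Y^2-C_\vartheta$ for every $\vartheta\in(0,1)$.
\end{lem}

\n{\it Proof.} The function $t\mapsto-t\,Ax\cdot Yx+\frac{t^2}2|Yx|_M^2$ is convex,
vanishes at $0$, and equals $\frac12|x|_Q^2$ at $1$. Hence there is $\ve>0$ such
that it is at most $\frac\vartheta2|x|_Q^2$ for all $x$ and all
$t\in[-\ve,\vartheta]$. Choose a smooth $\phi$ with $\phi(s)=\vartheta s$ on
$[0,1]$, $-\ve\leq\phi'\leq\vartheta$, and $\phi'=-\ve$ on $[2,\infty)$. Put
$\phi_L(x):=L\phi(|x|_Y^2/(2L))$. The Hessians of the $\phi_L$ are bounded
uniformly in $L$, and $\phi_L\to-\infty$ at infinity. So $g-\phi_L$ has a minimum
point $x_L$, where the inequality for $g$ gives
$\frac12|x_L|_Q^2\leq C+\frac\vartheta2|x_L|_Q^2$. The points $x_L$ are therefore
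bounded, and $g-\phi_L\geq-C_\vartheta$ for all $L$. Let
$L\to\infty$.~~$\diamond$

\section{Identical players}\label{sec:id}

In this section and the next one we assume
\begin{description}
\item{\bf (I)} $R^i=R$ and $Q^i=Q$ for all $i$.
\end{description}
We write $F=F^i$, $S:=R^{-1}$, $n:=N-1$, and $k:=N-\frac12$. Let $P\in\Symp$ solve
\begin{equation}\label{eq:P}
(2N-1)\,PSP-A^TP-PA=Q\,,
\end{equation}
and set
$$
v_0(x):=\frac12x^TPx\,,\quad\lambda_0:=\Tr(\nu P)\,,\quad
A_1:=A-(2N-1)SP\,,\quad A_*:=A-nSP\,.
$$
The matrix $A_1$ is stable, and $(A-NSP)^TP+P(A-NSP)=-Q-PSP$. Thus $v^i=v_0$,
$\lambda^i=\lambda_0$ is a solution of \eqref{eq:nash} that satisfies
\eqref{eq:diss}. We call $\alpha^i(x)=SPx$ the \emph{symmetric linear
equilibrium}. We denote by $\cL_1$ and $\cL_*$ the Ornstein-Uhlenbeck operators
with drifts $A_1x$ and $A_*x$.

Given functions $v^i$ and constants $\lambda^i$, let $\bar v$ and $\bar\lambda$ be
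their averages over $i$, and put
$$
u:=\bar v-v_0\,,\qquad w^i:=v^i-\bar v\,,\qquad V:=\frac1N\sum_j|\nabla w^j|_S^2\,.
$$
The average of the equations \eqref{eq:nash} is
\begin{equation}\label{eq:aver}
-\Tr(\nu\D^2\bar v)-Ax\cdot\nabla\bar v+k|\nabla\bar v|_S^2+\bar\lambda=F+\frac V2\,.
\end{equation}
Subtracting it from each equation, we find that \eqref{eq:nash} is equivalent to
\begin{align}
\cL_1u&=k|\nabla u|_S^2-\frac V2+\bar\lambda-\lambda_0\,,\label{eq:u}\\
\cL_*w^i&=n\,\nabla u\cdot S\nabla w^i-\frac12|\nabla w^i|_S^2+\frac V2
+\lambda^i-\bar\lambda\,,\qquad i=1,\dots,N.\label{eq:w}
\end{align}

\begin{thm}\label{thm:best}
Assume {\bf (I)}. Let $(v^i,\lambda^i)$ be a solution of \eqref{eq:nash} with all
$v^i$ bounded from below, different from $(v_0,\lambda_0)$. Then
$\bar\lambda>\lambda_0$, and the gradients $\nabla v^i$ are not all equal. In
particular, the symmetric linear equilibrium is the only symmetric equilibrium,
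and every other equilibrium has a strictly larger total cost.
\end{thm}

\n{\it Proof.} By \eqref{eq:aver} and Lemma~\ref{lem:lower}, $\bar v\to+\infty$ at
infinity. For $\tilde b:=Ax-2kS\nabla\bar v$ we have
$$
\cL_{\tilde b}\bar v=\bar\lambda-F-k|\nabla\bar v|_S^2-\frac V2\,,\qquad
\cL_{\tilde b}v_0=\lambda_0-F-k|\nabla\bar v|_S^2+k|\nabla u|_S^2\,.
$$
By (F2) and the first identity, $\tilde b$ is ergodic and its invariant measure
satisfies $\int(F+k|\nabla\bar v|_S^2+V/2)\,d\tilde m\leq\bar\lambda$. So
Lemma~\ref{lem:int} applies to the second identity, and we get
$$
\bar\lambda\geq\lambda_0+\int\Big(k|\nabla u|_S^2+\frac V2\Big)d\tilde m\,.
$$
This proves the first claim. If $V\equiv0$, then \eqref{eq:u} gives
$\cL_1u\geq k|\nabla u|_S^2$. Hence $\cL_1e^{-\ve u}\leq0$ when $\ve>0$ and
$\ve\nu\leq kS$. By (F2) $u$ is constant, and the solution is
$(v_0,\lambda_0)$.~~$\diamond$

\smallskip
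Let $\cU\subseteq\R^d$ be the spectral subspace of $A_*$ corresponding to the
eigenvalues with positive real part.

\begin{thm}\label{thm:local}
Assume {\bf (I)}.
\begin{description}
\item{\it (i)} {\bf [Nonlinear equilibria]} If $\cU\neq\{0\}$, there is a continuum
of smooth nonlinear equilibria, with $\sup_x|\alpha^i(x)-SPx|$ as small as we
please. In each of them all the players have the same cost, and these costs fill
an interval $(\lambda_0,\lambda_0+\ve)$. If $\dim\cU\geq2$, the family is
parametrized injectively by a punctured ball of an infinite-dimensional space.
\item{\it (ii)} {\bf [Isolation]} If $A_*$ is stable, there is $\ve>0$ such that
the symmetric linear equilibrium is the only one with
$\limsup_{|x|\to\infty}|\alpha^i(x)-SPx|/|x|\leq\ve$ for all $i$.
\end{description}
\end{thm}

For part {\it (i)} we need a space in which $\cL_*$ has both a right inverse and a
kernel. Let $\Pi$ be the spectral projection onto $\cU$. Choose a Euclidean norm
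$\|\cdot\|$ on $\cU$ and $0<\beta\leq\beta'$ such that
$\beta\|y\|^2\leq\langle A_*y,y\rangle\leq\beta'\|y\|^2$, and put
$$
\gamma:=\beta/(2\beta')\,,\qquad\varpi(x):=(1+\|\Pi x\|)^{-\gamma}\,,\qquad
\|f\|_\varpi:=\sup|f|/\varpi\,.
$$

\begin{lem}\label{lem:ou}
Let $\cU\neq\{0\}$. Below $f$ is continuous, and equations are meant in the sense
of distributions.
\begin{description}
\item{\it (a)} There is a linear map $G_*$, with values in $C^1$, such that
$\cL_*G_*f=f$ and $\|\nabla G_*f\|_\varpi\leq C\|f\|_\varpi$.
\item{\it (b)} There is a linear map $G_1$, with values in $C^1$, such that
$\cL_1G_1f=f-\int f\,dm_1$ and $\|\nabla G_1f\|_\infty\leq C\|f\|_\infty$, where
$m_1$ is the invariant measure of $\cL_1$.
\item{\it (c)} The space
$\mathcal H:=\{\nabla h:\ \cL_*h=0,\ \|\nabla h\|_\varpi<\infty\}$ is nontrivial,
and it is infinite-dimensional if $\dim\cU\geq2$.
\end{description}
\end{lem}

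\n{\it Proof.} {\it (a)} Let $T_t$ be the semigroup of $\cL_*$ and $Z_t$ its
diffusion started at $x$. The Gaussian form of the kernel gives
$\|T_tf\|_\varpi+\sqrt t\,\|\nabla T_tf\|_\varpi\leq C\|f\|_\varpi$ for $t\leq2$.
Moreover
$$
\Pi Z_t=e^{tA_*}(\Pi x+\zeta_t)\,,\qquad\zeta_t:=\int_0^te^{-sA_*}\Pi\sigma\,dW_s\,.
$$
For $1\leq t\leq\infty$ the densities of the $\zeta_t$ on $\cU$ are bounded by a
fixed Gaussian function. Since $\gamma<1$, for $t\geq1$ we get
$$
|T_tf(x)|\leq\|f\|_\varpi\,e^{-\beta\gamma t}\,\vatt\|\Pi x+\zeta_t\|^{-\gamma}
\leq C\|f\|_\varpi\,e^{-\beta\gamma t}\varpi(x)\,.
$$
By the semigroup property,
$\|\nabla T_tf\|_\varpi\leq C(1+t^{-1/2})e^{-\beta\gamma t}\|f\|_\varpi$ for all
$t>0$. Take $G_*f:=-\int_0^\infty T_tf\,dt$.

{\it (b)} The semigroup $T^1_t$ of $\cL_1$ satisfies
$\nabla T^1_tg=e^{tA_1^T}T^1_t\nabla g$. As $A_1$ is stable,
$\|\nabla T_t^1f\|_\infty\leq C(1+t^{-1/2})e^{-ct}\|f\|_\infty$ with $c>0$. Take
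$G_1f:=-\int_0^\infty(T^1_tf-\int f\,dm_1)\,dt$.

{\it (c)} Each nonzero orbit of $e^{tA_*}$ in $\cU$ crosses the unit sphere once,
transversally. Hence every smooth function on the sphere extends to a bounded
smooth function $g$ on $\cU\setminus\{0\}$ that is constant on orbits. If
$\|y\|\geq1$, then $e^{-tA_*}y$ lies on the sphere for some
$t\geq(\log\|y\|)/\beta'$, so that
$|\nabla g(y)|\leq Ce^{-\beta t}\leq C\|y\|^{-\gamma}$. Put
$h(x):=\vatt\,g(\Pi x+\zeta_\infty)$. Splitting $g$ into a compactly supported part
and a part that vanishes near $0$, we obtain $\|\nabla h\|_\varpi<\infty$. If
$\zeta'$ is an independent copy of $\zeta_\infty$, then $\zeta_t+e^{-tA_*}\zeta'$
has the law of $\zeta_\infty$. The invariance of $g$ then gives $T_th=h$, i.e.,
$\cL_*h=0$. Gaussian convolution is injective on bounded functions, so $h$ is
constant only if $g$ is. The sphere consists of two points if $\dim\cU=1$, and has
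positive dimension otherwise.~~$\diamond$

\smallskip
\n{\it Proof of Theorem~\ref{thm:local}.} {\it (i)} Consider the Banach space of
continuous vector fields $\xi=(\xi^0,\dots,\xi^N)$ with $\xi^1+\dots+\xi^N=0$ and
finite norm $\|\xi^0\|_\infty+\max_{i\geq1}\|\xi^i\|_\varpi$. Set
$V_\xi:=\frac1N\sum_{j\geq1}|\xi^j|_S^2$ and
$$
f^0:=k|\xi^0|_S^2-\frac{V_\xi}2\,,\qquad
f^i:=n\,\xi^0\cdot S\xi^i-\frac12|\xi^i|_S^2+\frac{V_\xi}2\quad(i\geq1)\,.
$$
Note that $f^1+\dots+f^N=0$. Given $\nabla h^1,\dots,\nabla h^N\in\mathcal H$ with
zero sum, consider the equations
\begin{equation}\label{eq:fix}
\xi^0=\nabla G_1f^0\,,\qquad\xi^i=\nabla h^i+\nabla G_*f^i\quad(i\geq1)\,.
\end{equation}
By Lemma~\ref{lem:ou} and $\varpi\leq1$, the right-hand side is the datum plus a
bounded quadratic map of $\xi$. For small data the contraction principle gives a
small solution, which depends continuously on the data and determines them
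through \eqref{eq:fix}. Normalize $\sum_ih^i=0$. Then
$$
u:=G_1f^0\,,\qquad w^i:=h^i+G_*f^i\,,\qquad
\lambda^i:=\lambda_0-\int f^0\,dm_1
$$
solve \eqref{eq:u}--\eqref{eq:w}, and $u,w^i$ are smooth by elliptic regularity.
The functions $v^i=v_0+u+w^i$ have $\nabla v^i-Px$ bounded. They satisfy
\eqref{eq:diss} and give an equilibrium.

If the datum is nonzero, then some $\xi^i$ with $i\geq1$ is nonzero, since
otherwise $f^i=0$ and $\nabla h^i=0$ for all $i\geq1$. This field tends to $0$ at
infinity along $\cU$, so it is not affine, and the equilibrium is nonlinear. Its
cost exceeds $\lambda_0$ by Theorem~\ref{thm:best}, and tends continuously to
$\lambda_0$ when the datum is scaled to $0$.

{\it (ii)} Take $i,j$ with $\lambda^j\leq\lambda^i$ and let $w=v^j-v^i$. By
\eqref{eq:nash},
$$
\cL_{\hat b}w=\lambda^j-\lambda^i\leq0\,,\qquad\hat b:=b+\frac{\alpha^i+\alpha^j}2\,.
$$
We have $|\hat b-A_*x|\leq N\ve|x|+C$ and $|w|\leq C(1+|x|^2)$. Let
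$A_*^TZ+ZA_*=-\Id$. If $\ve$ is small, then $\cL_{\hat b}|x|_Z^4<0$ outside a closed
ball $B$. For every $t>0$ the function $w+t|x|_Z^4$ therefore attains its minimum
in $B$. Letting $t\to0$, we see that $w$ attains its minimum, so it is constant by
the strong maximum principle. The equilibrium is symmetric, and
Theorem~\ref{thm:best} applies.~~$\diamond$

\section{The Liouville theorem for symmetric systems}\label{sec:sym}

We now add the structure condition used in \cite[Section 6.1]{BP}:
\begin{description}
\item{\bf (S)} $A=A^T$, $\nu=\bar\nu\Id$, and $R=r\Id$, with $\bar\nu,r>0$.
\end{description}
Let $\Gamma\in\Symp$ be the solution of
\begin{equation}\label{eq:gamma}
\frac{5N-7}{2N-3}\,\Gamma^2-A\Gamma-\Gamma A=(N-1)\,\frac Qr\,.
\end{equation}

\begin{thm}\label{thm:main}
Assume {\bf (I)} and {\bf (S)}.
\begin{description}
\item{\it (i)} {\bf [Uniqueness]} If $\Gamma>A$, then $(v_0,\lambda_0)$ is the only
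solution of \eqref{eq:nash} with all $v^i$ bounded from below, and the game has
exactly one equilibrium. This is the case if $A\leq0$, and also if
$A^2<(2N-3)Q/r$.
\item{\it (ii)} {\bf [Sharpness]} Let $A$ and $Q/r$ commute, with eigenvalues $a_j$
and $q_j$ in a common orthonormal basis. If $a_j<\sqrt{(2N-3)q_j}$ for all $j$,
the equilibrium is unique. If $a_j>\sqrt{(2N-3)q_j}$ for some $j$, then for every
small $\eta>0$ there is a smooth nonlinear equilibrium, of linear growth, with
$J^1-\eta=J^2=\dots=J^N$.
\end{description}
\end{thm}

\n{\it Proof.} The change of unknowns
$v^i(x)=r\bar\nu\,\tilde v^i(x/\sqrt{\bar\nu})$,
$\lambda^i=r\bar\nu\tilde\lambda^i$ reduces the problem to $\nu=R=\Id$, with $Q/r$
in place of $Q$. So we assume $\bar\nu=r=1$. Steps 1--4 prove uniqueness, and
Steps 5--7 construct the nonlinear equilibria.

\step1 Take a solution with all $v^i\geq0$, and label the players so that
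$\lambda^1$ is the largest of the $\lambda^i$. Let $\hat v$ and $\hat\lambda$ be
the averages of $v^j$ and $\lambda^j$ over $j\geq2$, and set
$$
p:=\nabla v^1\,,\qquad\hat p:=\nabla\hat v\,,\qquad
\hat V:=\frac1n\sum_{j\geq2}|\nabla v^j-\hat p|^2\,.
$$
Then $b=Ax-p-n\hat p$, and
\begin{equation}\label{eq:two}
-\Delta v^1-b\cdot p-\frac{|p|^2}2+\lambda^1=F\,,\qquad
-\Delta\hat v-b\cdot\hat p-\frac{|\hat p|^2}2+\hat\lambda=F+\frac{\hat V}2\,.
\end{equation}
Define
$$
w:=\hat v-v^1\,,\qquad g:=\frac12v^1+\Big(n-\frac12\Big)\hat v\,,\qquad
\rho:=g-\frac12x^TAx\,.
$$
Since $b+(p+\hat p)/2=-\nabla\rho$, the difference of the equations \eqref{eq:two}
reads
\begin{equation}\label{eq:super}
e^{\rho}\,\Div\big(e^{-\rho}\nabla w\big)=\hat\lambda-\lambda^1-\frac{\hat V}2\leq0\,.
\end{equation}

\step2 We add the equations \eqref{eq:two} with weights $\frac12$ and $n-\frac12$.
The terms that are quadratic in the gradients add up to
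$$
(p+n\hat p)\cdot\nabla g-\frac14|p|^2-\frac12\Big(n-\frac12\Big)|\hat p|^2
=|\nabla g|^2+\frac n2\,p\cdot\hat p\,.
$$
From $\nabla g=\frac12p+(n-\frac12)\hat p$ and $|y+z|^2\geq4\,y\cdot z$ we get
$(2n-1)\,p\cdot\hat p\leq|\nabla g|^2$. Therefore
$$
-\Delta g-Ax\cdot\nabla g+\frac12\,\frac{5n-2}{2n-1}\,|\nabla g|^2\geq nF-C\,.
$$
This inequality involves $g$ alone, and its Riccati equation is
\eqref{eq:gamma}. By Lemma~\ref{lem:lower},
\begin{equation}\label{eq:gbound}
g(x)\geq\frac\vartheta2\,x^T\Gamma x-C_\vartheta\qquad\mbox{for all }\vartheta\in(0,1)\,.
\end{equation}

\step3 Assume $\Gamma>A$, and choose $\vartheta,\ve\in(0,1)$ with
$(1-\ve)\vartheta\Gamma\geq A$. By \eqref{eq:gbound}, $\rho\geq\ve g-C$. We also
have $|w|\leq2g$, because $0\leq v^1,\hat v\leq2g$. Hence, however fast the
solution grows,
\begin{equation}\label{eq:L2}
\int(1+w^2)\,e^{-\rho}dx\leq C\int(1+g^2)\,e^{-\ve g}dx\leq C\int e^{-\ve g/2}dx<\infty\,.
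\end{equation}
Following \cite{Yau}, we multiply \eqref{eq:super} by $\chi_L^2(t-w)_+e^{-\rho}$,
where $t\in\R$ and $\chi_L$ is the cutoff of Lemma~\ref{lem:int}. Integration by
parts and the Cauchy-Schwarz inequality give
$$
\int_{\{w<t\}}\chi_L^2|\nabla w|^2e^{-\rho}dx\leq4\int(t-w)_+^2|\nabla\chi_L|^2e^{-\rho}dx\,.
$$
By \eqref{eq:L2} the right-hand side tends to $0$ as $L\to\infty$. Since $t$ is
arbitrary, $w$ is constant. Then \eqref{eq:super} and $\hat\lambda\leq\lambda^1$
force $\hat V\equiv0$. So all the gradients $\nabla v^i$ coincide, and the solution
is $(v_0,\lambda_0)$ by Theorem~\ref{thm:best}. The equilibrium is unique by
Proposition~\ref{prop:nash}.

\step4 If $A\leq0$, then clearly $\Gamma>A$. In general, suppose that
$(\Gamma-A)e=\mu e$ with $|e|=1$ and $\mu\leq0$. Testing \eqref{eq:gamma} on $e$
gives
$$
\frac n{2n-1}\,|\Gamma e|^2+2\mu\,e^T\Gamma e=n\,e^TQe\,.
$$
Thus $|Ae|^2=|\Gamma e-\mu e|^2\geq|\Gamma e|^2\geq(2n-1)\,e^TQe$. So
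$A^2<(2N-3)Q$ implies $\Gamma>A$, and {\it (i)} is proved. If $A$ and $Q$ commute,
then $\Gamma$ is diagonal in their common basis. The first claim of {\it (ii)}
follows by applying the two criteria to each diagonal entry.

\step5 For the second claim it is enough to treat $d=1$, with $A=a$, $Q=q$, and
$a>\sqrt{(2n-1)q}$. Indeed, one can then add the symmetric quadratic solutions in
the remaining coordinates. We look for
$$
(v^1)'=\bar p+\frac nN\delta\,,\quad\lambda^1=\bar\lambda+\frac nN\eta\,,\qquad
(v^j)'=\bar p-\frac\delta N\,,\quad\lambda^j=\bar\lambda-\frac\eta N\quad(j\geq2)\,,
$$
with $\bar p$ and $\delta$ odd. With $\kappa:=n/N^2$ and $c_0:=(N-2)/(2N)$, the
system \eqref{eq:nash} becomes
\begin{align}
-\bar p\,'-ax\bar p+k\bar p^2+\bar\lambda&=\frac12(qx^2+\kappa\delta^2)\,,\label{eq:pbar}\\
\delta'&=(n\bar p-ax-c_0\delta)\,\delta+\eta\,.\label{eq:delta}
\end{align}
For $K\geq0$ let
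$$
\omega_K:=\sqrt{\frac{a^2}4+\frac k2(q+\kappa K^2)}\,,\qquad
P_K:=\frac1k\Big(\frac a2+\omega_K\Big)\,,\qquad f(K):=nP_K-a-c_0K\,.
$$
Thus $P_K$ is the positive root of $kt^2-at=\frac12(q+\kappa K^2)$.

We claim that $f(K)<0$ for some $K>0$. Put $\hat a=a/(2n-1)$, $K_0=a-\hat a$, and
$t=(a+n\hat a)/N$. Then $Nt-a=t+c_0K_0=(a+\hat a)/2$, and
$$
kt^2-at-\frac\kappa2K_0^2=(Nt-a)\,t-\frac{a^2+n\hat a^2}{2N}=\frac{a\hat a}2>\frac q2\,.
$$
Hence $P_{K_0}<t$, and $f(K_0)<nt-a-c_0K_0=0$. By continuity we can fix $K>0$ with
$f(K)=-\ve<0$.

\step6 Let $\mathcal K$ be the set of continuous odd functions with
$0\leq\delta(x)\leq Kx$ for $x\geq0$, with the topology of locally uniform
convergence. Given $\delta\in\mathcal K$, put
$U:=\omega_0^2x^2+\frac{k\kappa}2\delta^2$. Let $\psi>0$ be the ground state of
$-\psi''+U\psi=e\psi$ in $L^2(\R)$, which is even. Since
$\omega_0^2x^2\leq U\leq\omega_K^2x^2$, we have $\omega_0\leq e\leq\omega_K$. The
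odd function $y:=-\psi'/\psi$ satisfies $y'=y^2-U+e$, and therefore
$$
\bar p:=\frac1k\Big(y+\frac{ax}2\Big)\,,\qquad\bar\lambda:=\frac1k\Big(e+\frac a2\Big)
$$
solve \eqref{eq:pbar}. Fix $x_*>0$ with $2\omega_0x_*\geq2+\omega_K$ and
$\omega_0^2x_*^2>\omega_K$. We claim that
\begin{equation}\label{eq:ybound}
-\frac{\omega_K^2x^3}3\leq y\leq\omega_Kx+\sqrt{\omega_K}\quad(x\geq0)\,,\qquad
y\geq\omega_0x-1\quad(x\geq x_*)\,.
\end{equation}
The first bound follows from $y'\geq-U$. Next, $z=y-\omega_Kx$ satisfies
$z'\geq z^2-\omega_K$ where $z\geq0$, so it would blow up if it ever exceeded
$\sqrt{\omega_K}$. Finally, $y'\leq-1$ wherever $x\geq x_*$ and
$0\leq y<\omega_0x-1$. If the last bound failed, we would thus have $\psi'>0$ at
some $x\geq x_*$. As $\psi$ is convex on $[x_*,\infty)$, this contradicts
$\psi\in L^2$.

\step7 With this $\bar p$, let $\tilde\delta$ be the solution of \eqref{eq:delta}
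with $\tilde\delta(0)=0$. It is odd, positive for $x>0$, and global because
$c_0\geq0$. By \eqref{eq:ybound},
$$
n\bar p-ax\leq(c_0K-\ve)\,x+C_1\qquad(x\geq0)\,,
$$
with $C_1>0$ independent of $\delta$. Let $x_1:=C_1/\ve$. On $[0,x_1]$, Gronwall's
lemma gives $\tilde\delta\leq C_2\eta x$, with $C_2\geq1$ independent of $\delta$
and $\eta$. Take $\eta<K/C_2$. If $\tilde\delta(x)=Kx$ at some $x\geq x_1$, then
$\tilde\delta'(x)\leq(C_1-\ve x)Kx+\eta<K$. So $\tilde\delta$ cannot reach the line
$Kx$, and $\tilde\delta\in\mathcal K$.

By \eqref{eq:ybound} the functions $y$ and $\tilde\delta$ are locally
equi-Lipschitz. If $\delta_j\to\delta$, every limit point of $(y_j,e_j)$ satisfies
\eqref{eq:ybound} and gives a positive $L^2$ eigenfunction for the limit potential,
that is, its ground state. Hence $\delta\mapsto\tilde\delta$ is continuous, with
relatively compact range in the closed convex set $\mathcal K$. The
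Schauder-Tychonoff theorem gives a solution of \eqref{eq:pbar}--\eqref{eq:delta}.
It satisfies \eqref{eq:diss}, by \eqref{eq:ybound} and $NP_0>a$, so it is an
equilibrium.

If its feedbacks were affine, then $\delta=\eta x$, $\bar p=P_\eta x$, and
$f(\eta)=0$. But $f$ is analytic on $\R$ and not identically zero, so
$f(\eta)\neq0$ for all small $\eta>0$.~~$\diamond$

\begin{rem}\rm
For $N=2$, equation \eqref{eq:gamma} gives $\Gamma=P/r$, so $\Gamma>A$ means
$A_*<0$. In view of Theorem~\ref{thm:local}, for two players the condition is
sharp even if $A$ and $Q$ do not commute. None of the thresholds depends on the
intensity of the noise.
\end{rem}

\section{Different players in dimension one}\label{sec:scalar}

Let $d=1$ and $A=a$, and drop assumption {\bf (I)}. Rescaling $x$ and the costs, we
may assume $\nu=R^i=1$. We write $q_i$ for the resulting state weights, and
$p_i=(v^i)'$. Then \eqref{eq:nash} reads
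\begin{equation}\label{eq:ode}
p_i'=p_i\Big(\sum_jp_j-\frac{p_i}2-ax\Big)-\frac{q_i}2x^2+\lambda^i\,,\qquad i=1,\dots,N.
\end{equation}
On $(0,\infty)^N$ consider the function
$$
E(y):=\frac12\Big(\sum_jy_j\Big)^2-\frac14\sum_jy_j^2-a\sum_jy_j-\frac12\sum_jq_j\log y_j\,,
$$
which has compact sublevel sets. The coupled Riccati equations of the game are
$$
\Phi_i(y):=y_i\,\partial_iE(y)=y_i\Big(\sum_jy_j-\frac{y_i}2-a\Big)-\frac{q_i}2=0\,.
$$
A solution is stabilizing, i.e., $\sum_jy_j>a$, exactly when all $y_i>0$. Thus the
linear equilibria $\alpha^i(x)=y_ix$ correspond to the critical points of $E$, and
their costs are $\lambda^i=y_i$. We assume
\begin{description}
\item{\bf (G)} all critical points of $E$ are nondegenerate.
\end{description}
For every $a$ this holds for almost every $(q_1,\dots,q_N)$, by Sard's theorem
applied to the map $y\mapsto2\Phi(y)+q$, which does not depend on $q$.

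\begin{thm}\label{thm:scalar}
Let $d=1$ and assume {\bf (G)}. If the game has exactly one linear equilibrium,
then it has no other equilibrium. If it has more than one, then it has a continuum
of smooth nonlinear equilibria. For $a\leq0$, condition {\bf (G)} always holds and
the equilibrium is unique.
\end{thm}

\n{\it Proof.} At a critical point $y$, the matrix
$M:=\D\Phi(y)=\mathrm{diag}(y)\,\D^2E(y)$ is similar to
$\mathrm{diag}(\sqrt y)\,\D^2E(y)\,\mathrm{diag}(\sqrt y)$. So it is
diagonalizable, and its eigenvalues are real with the same signs as those of
$\D^2E(y)$. In Steps 1--3 we suppose that there is only one critical point $y^*$,
which is then the minimum point of $E$, and we consider any equilibrium
$(p_i,\lambda^i)$. Its costs $\lambda^i$ are positive.

\step1 The invariant density $m$ is proportional to $\exp\int_0^xb$, and
\eqref{eq:ode} gives $(mp_i)'=m(\lambda^i-\frac12q_ix^2-\frac12p_i^2)$. We claim that
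\begin{equation}\label{eq:pos}
p_i(x)>0\qquad\mbox{if }x>0\mbox{ and }q_ix^2\geq2\lambda^i\,.
\end{equation}
Otherwise $p_i\leq-c/m$ near $+\infty$, with $c>0$. Since $m$ is integrable, $1/m$ is
not, and $v^i$ would be unbounded from below.

So $y(x):=p(x)/x$ has positive components for large $x$, and
\begin{equation}\label{eq:y}
y_i'=x\,\Phi_i(y)+\frac{\lambda^i-y_i}x\,.
\end{equation}
For large $x$ the sum $s=\sum_jy_j$ satisfies
$s'\geq x(\frac12s^2-(|a|+1)s-C)$. It does not blow up, so it is bounded. Then
$y_i'\leq x(Cy_i-q_i/4)$ for large $x$. Since $y_i$ stays positive, it is bounded
away from $0$. Thus $y(x)$ remains in a compact subset of $(0,\infty)^N$ as
$x\to+\infty$.

\step2 Define
$$
H(y):=\sum_i\Big(y_i-\lambda^i-\lambda^i\log\frac{y_i}{\lambda^i}\Big)\geq0\,,\qquad
\cE(x):=E(y(x))-\frac{H(y(x))}{x^2}\,.
$$
Equation \eqref{eq:y} says that $y_i'=xy_i(\partial_iE-x^{-2}\partial_iH)$. Wherever
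$x>0$ and all $y_i>0$, we obtain the monotonicity formula
\begin{equation}\label{eq:mono}
\cE'(x)=x\sum_iy_i\Big(\partial_iE-\frac{\partial_iH}{x^2}\Big)^2+\frac{2H}{x^3}\geq0\,.
\end{equation}
By Step 1, $\cE$ has a finite limit at $+\infty$. By \eqref{eq:mono},
$\nabla E(y(x))\to0$ along a sequence $x\to+\infty$, so this limit is $E(y^*)$. Then
$E(y(x))\to\min E$, and hence $y(x)\to y^*$.

\step3 The function $\tilde p(x):=-p(-x)$ is also an equilibrium, with the same
costs. By Step 2 the difference $z=p-\tilde p$ is $o(x)$ and solves
$z'=x(M+o(1))z$ as $x\to+\infty$. The eigenvalues of $M$ are positive, so a nonzero
solution would grow at least like $e^{cx^2}$. Hence $z=0$ for large $x$, and
everywhere by uniqueness for \eqref{eq:ode}.

Thus $p$ is odd, $p(0)=0$, and $p_i'(0)=\lambda^i>0$. At a first positive zero of
$p_i$ we would have $0\geq p_i'=\lambda^i-\frac12q_ix^2$, contrary to
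\eqref{eq:pos}. So \eqref{eq:mono} holds on $(0,\infty)$. Put
$\lambda=(\lambda^1,\dots,\lambda^N)$. Near $0$ we have $y=\lambda+O(x^2)$, whence
$$
\cE(0+)=E(\lambda)\geq\min E=\cE(+\infty)\,.
$$
It follows that $\cE$ is constant and $H(y(x))\equiv0$. Therefore
$y\equiv\lambda=y^*$.

\step4 Suppose that there are at least two critical points. They cannot all be
local minima, because their basins for the gradient flow of $E$ would disconnect
$(0,\infty)^N$. So at some critical point $y$ the matrix $M$ has a negative
eigenvalue. With $p=yx+z$ and $\lambda=y+c$, system \eqref{eq:ode} becomes
$$
z'=xMz+B(z)+c\,,\qquad B_i(z):=z_i\Big(\sum_jz_j-\frac{z_i}2\Big)\,.
$$
In an eigenbasis of $M$, the linear part splits into scalar equations
$\zeta'=\mu x\zeta+f+c$ with $\mu\neq0$. Let $f$ be bounded and continuous. If
$\mu>0$, let $-c$ be the mean of $f$ for the weight $e^{-\mu x^2/2}$. Then
$$
\zeta(x)=-e^{\mu x^2/2}\int_x^\infty(f+c)\,e^{-\mu t^2/2}dt
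$$
is a solution with $\|\zeta\|_\infty\leq C\|f\|_\infty$. If $\mu<0$, every solution
satisfies $\|\zeta\|_\infty\leq C(\|f\|_\infty+|c|+|\zeta(0)|)$. We prescribe small
values of $c$ and $\zeta(0)$ for the negative eigenvalues, and apply the contraction
principle in $C_b(\R;\R^N)$. This gives a continuum of bounded solutions
$z\not\equiv0$. None of them is constant, since $M$ is invertible. They satisfy
\eqref{eq:diss} and are nonlinear equilibria.

\step5 At a critical point, $\D^2E$ is the sum of the matrix with all entries $1$
and the diagonal matrix with entries $(\sum_{j\neq i}y_j-a)/y_i$. If $a\leq0$, it is
positive definite. So {\bf (G)} holds, and the critical point is unique by the
first argument of Step 4.~~$\diamond$

\section{Examples}\label{sec:ex}

\subsection{Players with private states}

In the games of \cite{BP} each player controls his own state,
\begin{equation}\label{eq:private}
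dX^i_t=(AX^i_t-\alpha^i_t)\,dt+\sigma\,dW^i_t\,,\qquad i=1,\dots,N,
\end{equation}
with independent Brownian motions, and pays the long-time average of
$\frac12|\alpha^i|_R^2+F^i$. We take
\begin{equation}\label{eq:Fprivate}
F^i(x^1,\dots,x^N)=\frac12|x^i|_{Q_0}^2+\frac12|z|_Q^2\,,\qquad z:=x^1+\dots+x^N\,,
\end{equation}
with $Q_0,Q\in\Symp$. These players are nearly identical in the sense of \cite{BP},
and imitation is not rewarding. If they observe the whole state, the Nash system in
$\R^{Nd}$ is
\begin{equation}\label{eq:nashprivate}
-\sum_j\Big(\Tr(\nu\D^2_{x^j}v^i)+(Ax^j-S\nabla_{x^j}v^j)\cdot\nabla_{x^j}v^i\Big)
-\frac12|\nabla_{x^i}v^i|_S^2+\lambda^i=F^i\,.
\end{equation}

\begin{thm}\label{thm:private}
For every $N\geq2$ there are $d$, a stable matrix $A$, and $R,Q_0,Q\in\Symp$ with
the following property. For every invertible $\sigma$, the system
\eqref{eq:nashprivate} has a continuum of smooth solutions whose feedbacks
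$S\nabla_{x^i}v^i$ grow linearly, are not all affine, make \eqref{eq:private}
ergodic, and form a Nash equilibrium against all adapted, locally square-integrable
deviations.
\end{thm}

\n{\it Proof.} {\bf Step~1.} We first find a game as in Section~\ref{sec:id} whose
drift $\hat A$ is stable and whose matrix $A_*$ has an eigenvalue with positive real
part. Let $\hat A$ be the upper Jordan block with eigenvalue $-1$, and $e$ the last
vector of the canonical basis. Then
$$
(s-\hat A)^{-1}e=\big((s+1)^{-d},\dots,(s+1)^{-1}\big)^T\,.
$$
For $L>1$ we can factor $(\omega^2+L^2)^d-(\omega^2+1)^d=|\phi(\mathrm i\omega)|^2$,
with $\phi$ a real polynomial of degree $d-1$. Choose $c\in\R^d$ with
$c^T(s-\hat A)^{-1}e=\phi(s)/(s+1)^d$, and let $\hat P$ be the stabilizing solution
of $\hat Pee^T\hat P-\hat A^T\hat P-\hat P\hat A=cc^T$. Kalman's identity \cite{Kal}
reads
$$
|\det(\mathrm i\omega-\hat A+ee^T\hat P)|^2
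=|\det(\mathrm i\omega-\hat A)|^2\big(1+|c^T(\mathrm i\omega-\hat A)^{-1}e|^2\big)
=(\omega^2+L^2)^d\,.
$$
Hence $\det(s-\hat A+ee^T\hat P)=(s+L)^d$. Since $ee^T\hat P$ has rank one,
$$
\det\Big(s-\hat A+\frac{N-1}{2N-1}\,ee^T\hat P\Big)=\frac{N(s+1)^d+(N-1)(s+L)^d}{2N-1}\,.
$$
This polynomial vanishes at $s=-1+(L-1)/(\zeta-1)$, where
$\zeta=(\frac N{N-1})^{1/d}e^{\mathrm i\pi/d}$. For large $d$ we have
$\mathrm{Re}\,\zeta>1$, and then $\mathrm{Re}\,s>0$ for large $L$. Now take
$(2N-1)S=ee^T+\ve\Id$ and $Q=cc^T+\ve\Id$. The solution $P$ of \eqref{eq:P} with
drift $\hat A$ tends to $\hat P$ as $\ve\to0$, by the implicit function theorem. So
for small $\ve>0$ the matrix $\hat A-(N-1)SP$ has an eigenvalue with positive real
part.

\step2 Let $\hat A^T\Lambda+\Lambda\hat A=-\ve'\Id$, and put $A:=\hat A+S\Lambda$ and
$Q_0:=\ve'\Id-\Lambda S\Lambda$. For small $\ve'>0$, $A$ is stable and $Q_0>0$.
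Moreover $\Lambda S\Lambda-A^T\Lambda-\Lambda A=Q_0$. We insert
$$
v^i=\frac12|x^i|_\Lambda^2+h^i(z)\,,\qquad\lambda^i=\Tr(\nu\Lambda)+\mu^i
$$
into \eqref{eq:nashprivate}. The terms $\Lambda x^i\cdot S\nabla h^i$ cancel, and
there remains
$$
-\Tr(N\nu\D^2h^i)-\Big(\hat Az-\sum_jS\nabla h^j\Big)\cdot\nabla h^i
-\frac12|\nabla h^i|_S^2+\mu^i=\frac12|z|_Q^2\,.
$$
This is \eqref{eq:nash} for the game of Step 1, with $N\nu$ in place of $\nu$.
Theorem~\ref{thm:local} gives a continuum of non-quadratic solutions with
$\nabla h^i-Pz$ bounded. The closed-loop drift in $\R^{Nd}$ is a bounded
perturbation of a linear map whose eigenvalues are those of $\hat A$ and of
$\hat A-NSP$. So the process is ergodic, with bounded second moments. Finally,
\eqref{eq:square} holds in $\R^{Nd}$ and $v^i\leq C(1+F^i)$. The last part of the
proof of Proposition~\ref{prop:nash} then shows that a deviation costs at least
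$\lambda^i$, which is the cost of the equilibrium feedback.~~$\diamond$

\begin{rem}\rm
For $N=2$ one can take $d=8$. Step 1 also shows that, without {\bf (S)}, stability
of $A$ does not imply uniqueness.
\end{rem}

\subsection{Consensus of two players}

Take \eqref{eq:private} with $N=2$, condition {\bf (S)}, and the consensus cost
$F^1=F^2=c\,|x^1-x^2|^2$, $c>0$, of \cite[Section 6.3]{BP}. Let the feedbacks depend
on the disagreement $z=x^1-x^2$, and require only $z$ to be ergodic. After changing
the sign of $\alpha^2$, this is the game \eqref{eq:sde}--\eqref{eq:cost} with
$Q=2c\,\Id$. Let $a$ be the largest eigenvalue of $A$. By Theorem~\ref{thm:main},
the linear consensus rule is the only equilibrium if $a<\sqrt{2c/r}$, and there is a
continuum of nonlinear equilibria if $a>\sqrt{2c/r}$.

\subsection{Large populations}

Assume {\bf (I)} and {\bf (S)}, with data independent of $N$. Then $A^2<(2N-3)Q/r$
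for large $N$, so the equilibrium is eventually unique. The picture changes in the
mean-field scaling, where the drift is $Ax-\frac1N\sum_j\alpha^j$. This amounts to
replacing $r$ by $rN^2$. If $A\leq0$, the equilibrium is unique for every $N$. If $A$
commutes with $Q$ and has a positive eigenvalue, however small, then there are
nonlinear equilibria for all large $N$.

\end{document}
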